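\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[A short proof of metastability for the Potts model]
{A Short Proof of Metastability for the Non-reversible, Mean-field
Potts Model with Three Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landim and Seo proved that the magnetization of the cyclic, mean-field
Potts model with three spins and no external field converges, in
exponential time scales, to Markov chains with Eyring-Kramers rates. We
give an elementary and self-contained proof, which treats all their
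regimes at once. It rests on one estimate for the Dirichlet form,
obtained by smoothing a cut and a lattice path near each saddle point.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Sharp results on the metastability of non-reversible dynamics are now
available for many models. An early one is due to Landim and Seo
\cite{LS1}, who examined a mean-field Potts model whose spins take
three values and rotate in one direction only.

Without external field, this model has three critical inverse
temperatures $\beta_3<\beta_2<\beta_1$. For $\beta>\beta_1$, the
magnetization tunnels among three ordered states, in each of which one
spin value dominates. For $\beta_3<\beta<\beta_1$ there is also a
disordered state, through which all transitions pass. It is shallower
than the ordered states if $\beta>\beta_2$, as deep if $\beta=\beta_2$,
and deeper if $\beta<\beta_2$. The main result of \cite{LS1}, stated
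there as Theorems 4.6--4.9, gives the limiting Markov chains in these
four cases.

The proof in \cite{LS1} describes the free energy and then invokes the
general theorem of \cite{LS2}. That theorem relies on the Dirichlet and
Thomson principles for non-reversible chains \cite{GL, Slo}, on a
separate analysis of equilibrium potentials which yields the jump
rates, and on the martingale approach of Beltr\'an and Landim
\cite{BL1, BL2}.

Shorter routes have been found since. For diffusions, Lee and Seo
\cite{LeeS1} estimated capacities without variational principles, by
pairing the equilibrium potential with a test function which is almost
harmonic for the adjoint generator; see \cite{Nec} for a recent
development. Rezakhanlou and Seo \cite{RS}, and Landim, Marcondes and
Seo \cite{LMS}, deduced the convergence to a Markov chain from the fact
that solutions of Poisson or resolvent equations are almost constant on
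the wells. The combination of these two ideas in \cite{LeeS2} is the
work closest to ours, and we borrow from it the scheme of testing a
linear equation against an approximate indicator of a well. For the
reversible Potts dynamics with any number of spins, we refer to
\cite{Lee, KL}.

We prove in this article Theorems 4.6--4.9 of \cite{LS1}, and the
asymptotics of the mean transition times, starting from the definition
of the dynamics. The main step is an Ohm's law. For each well $i$ we
construct an approximate indicator $\phi_i$ such that, for \emph{every}
function $u$,
\begin{equation}
\label{ohm0}
\mc D_N(\phi_i,u)\;=\;\omega\sum_{j\sim i}(u_i-u_j)
\;+\;o(1)\,\mc D_N(u,u)^{1/2}\;.
\end{equation}
Here $\mc D_N$ is the non-symmetric Dirichlet form, $u_j$ is the value
of $u$ at the bottom of well $j$, the sum runs over the wells adjacent
to $i$, and $\omega$ is the Eyring-Kramers constant.

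The reason for \eqref{ohm0} is the following. Let $\Phi$ be the
standard normal distribution function. Near a saddle point there are
linear coordinates $(s,t)$ in which the potential is $(t^2-s^2)/2$ and
the current generated by $\Phi(s)$ is, to first order, $\omega$ times
the rotated gradient of $\Phi(t)$. On a planar lattice a rotated
gradient is \emph{exactly} divergence free. Moreover, $\Phi(s)$ is a
smoothing of the indicator of one side of a cut, while the rotated
gradient of $\Phi(t)$ is a smoothing of the unit flow along a path. The
error is therefore controlled by a first-order Taylor expansion and the
Cauchy-Schwarz inequality. The profile $\Phi(s)$, and the fact that its
current has a constant direction, go back to Kramers \cite{Kra} and
Langer \cite{Lang}. Rigorous arguments based on this profile appear in
\cite{BEGK, LS2}, and the latter also uses divergence-free
approximations of its current.

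We apply \eqref{ohm0} to a single boundary value problem. Its solution
gives the joint law of the exit time from a well and of the next well
visited, as well as the mean exit time. The strong Markov property then
gives the convergence of the process. In comparison with the proofs
recalled above, we need no capacities, variational principles or a
priori bounds on equilibrium potentials, we never apply the adjoint
generator to a test function, and there is no trace process, tightness
argument or martingale problem. Beyond textbook facts, we quote only
the characterization of the topology in which the result is stated. The
external fields discussed in Section 5 of \cite{LS1} are not considered
here.

\section{Model and Results}
\label{sec2}

\subsection{The Potts Model}

The spins take the values $\bs v_k=(\cos\frac{2\pi k}3,\sin\frac{2\pi
k}3)$, $k=0,1,2$, with indices understood modulo $3$. The magnetization
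and the energy of a configuration $\eta=(\eta_1,\dots,\eta_N)$ are
\begin{equation*}
\mf m_N(\eta)\;=\;\frac1N\sum_{n=1}^N\eta_n\;,\qquad
\bb H_N(\eta)\;=\;-\frac N2\,|\mf m_N(\eta)|^2\;.
\end{equation*}

\subsection{Cyclic Dynamics}

Fix $\beta>0$, and let $\eta^{n,k}$ be the configuration $\eta$ with
its $n$-th spin replaced by $\bs v_k$. In the dynamics of \cite{LS1},
the $n$-th spin turns counter-clockwise by $2\pi/3$ at rate
\begin{equation}
\label{rate}
\frac1N\,\exp\Big\{-\frac\beta3\sum_{k=0}^2
\big[\bb H_N(\eta^{n,k})-\bb H_N(\eta)\big]\Big\}\;.
\end{equation}

\subsection{Metastability}

Let
\begin{equation*}
f_0(t)\;=\;\frac{2}{3(1-3t)}\,\log\frac{1-2t}{t}\;,\qquad 0<t<1/2\;,
\end{equation*}
with $f_0(1/3)=2$. This function is continuous and tends to $+\infty$
at both ends of the interval. The critical inverse temperatures are
\begin{equation*}
\beta_1\;=\;2\;,\qquad \beta_2\;=\;\tfrac83\log 2\;,\qquad
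\beta_3\;=\;\min f_0\;.
\end{equation*}
We assume throughout that $\beta>\beta_3$ and $\beta\neq\beta_1$, which
is the range covered by the theorems of \cite{LS1}. The result, Theorem
\ref{main}, is stated once the metastable sets have been defined.

The letters $C$, $\delta$ denote positive constants which do not depend
on $N$ and may change from line to line, and $N$ is always large. In
Section \ref{sec3}, we compute the Dirichlet form and prove a rough
bound along paths. In Section \ref{sec4}, we describe the valleys and
state the theorem. It is proved in Section \ref{sec5}.

\section{The Cyclic Random Walk and Its Dirichlet Form}
\label{sec3}

Let $\Xi=\{\bs x=(x_1,x_2): x_1,x_2\ge0,\ x_1+x_2\le1\}$ and
$\Xi_N=\Xi\cap(\bb Z/N)^2$. Write $x_0=1-x_1-x_2$ and $P(\bs
x)=x_0x_1x_2$. Denote by $\bs r_N(t)\in\Xi_N$ the proportions of spins
equal to $\bs v_1$ and $\bs v_2$ at time $t$. A configuration with
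proportions $\bs x$ has magnetization $\sum_kx_k\bs v_k$, which
determines $\bs x$, and energy $NH(\bs x)$, where $H(\bs
x)=\frac14-\frac34\sum_kx_k^2$. The potential is
\begin{equation}
\label{V}
V(\bs x)\;=\;\beta H(\bs x)+\sum_{k=0}^2x_k\log(3x_k)\;.
\end{equation}
Set $U=V-V_*$, where the constant $V_*$ will be chosen in Section
\ref{sec4} as the height of the saddle points.

\smallskip\noindent\textbf{The cycles.}
We use the cycle decomposition of \cite{LS1}. Let $\bs e_0=(0,0)$, $\bs
e_1=(1,0)$, $\bs e_2=(0,1)$, $\bs z^k=\bs z+\bs e_k/N$, and
$\widehat\Xi_N=\{\bs z\in\Xi_N:z_0\ge1/N\}$. The rotation of a spin
$\bs v_k$ makes $\bs r_N$ jump from $\bs z^k$ to $\bs z^{k+1}$, for a
unique $\bs z\in\widehat\Xi_N$. By \eqref{rate}, $\bs r_N$ is an
irreducible Markov chain with rates
\begin{equation*}
R_N(\bs z^k,\bs z^{k+1})\;=\;(\bs z^k)_k\,
e^{-\beta N[\overline H(\bs z)-H(\bs z^k)]}\;,\qquad
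\overline H(\bs z)\;=\;\frac13\sum_{l=0}^2H(\bs z^l)\;.
\end{equation*}
Denote its generator by $\mc L_N$, and its law and expectation starting
from $\bs x$ by $\bb P^N_{\bs x}$, $\bb E^N_{\bs x}$. Let
\begin{equation*}
\mu_N(\bs x)\;=\;K_N\,\frac{N!\;e^{-\beta NH(\bs x)}}
{(Nx_0)!\,(Nx_1)!\,(Nx_2)!}\;,\qquad
K_N\;=\;2\pi N\,3^{-N}e^{NV_*}\;.
\end{equation*}
For each $k$, the product $\mu_N(\bs z^k)R_N(\bs z^k,\bs z^{k+1})$
equals
\begin{equation*}
c_N(\bs z)\;:=\;K_N\,\frac{(N-1)!\;e^{-\beta N\overline H(\bs z)}}
{(Nz_0-1)!\,(Nz_1)!\,(Nz_2)!}\;.
\end{equation*}
Multiplying these three identities gives
\begin{equation}
\label{cube}
c_N(\bs z)^3\;=\;\prod_{k=0}^2(\bs z^k)_k\,\mu_N(\bs z^k)\;.
\end{equation}

By Stirling's formula, uniformly on compact subsets of the interior of
$\Xi$,
\begin{equation}
\label{sharp}
\mu_N(\bs x)\;=\;[1+o(1)]\,P(\bs x)^{-1/2}\,e^{-NU(\bs x)}\;.
\end{equation}
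By \eqref{V}, for all $\bs x,\bs y\in\Xi$,
\begin{equation}
\label{mod}
N\,|U(\bs x)-U(\bs y)|\;\le\;C\log N\quad\text{if}\quad
|\bs x-\bs y|\le3/N\;.
\end{equation}
Stirling's bounds, \eqref{cube} and \eqref{mod} show that on the whole
of $\Xi_N$ and $\widehat\Xi_N$, respectively,
\begin{equation}
\label{rough}
N^{-C}\;\le\;e^{NU}\mu_N\;\le\;N^C\;,\qquad
N^{-C}\;\le\;e^{NU}c_N\;\le\;N^C\;.
\end{equation}

\smallskip\noindent\textbf{The Dirichlet form.}
For $f,u:\Xi_N\to\bb R$, let $\mc D_N(f,u)=-\sum_{\bs x}\mu_N(\bs
x)f(\bs x)\mc L_Nu(\bs x)$ and $\mc D_N(u)=\mc D_N(u,u)$. The cycle at
$\bs z$ contributes $c_N(\bs z)\sum_kf(\bs z^k)[u(\bs z^k)-u(\bs
z^{k+1})]$, which does not change if $f(\bs z)$ is subtracted from $f$.
Hence, with $\nabla u(\bs z)=(u(\bs z^1)-u(\bs z),\,u(\bs z^2)-u(\bs
z))$,
\begin{equation}
\label{form}
\mc D_N(f,u)\;=\;\sum_{\bs z\in\widehat\Xi_N}c_N(\bs z)\,
\bb A\nabla f(\bs z)\cdot\nabla u(\bs z)\;,\qquad
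\bb A\;=\;\begin{pmatrix}1&0\\-1&1\end{pmatrix}\;.
\end{equation}
Since $\bb A\bs y\cdot\bs y\ge|\bs y|^2/2$,
\begin{equation}
\label{coer}
\sum_{\bs z\in\widehat\Xi_N}c_N(\bs z)\,|\nabla u(\bs z)|^2
\;\le\;2\,\mc D_N(u)\;.
\end{equation}

For $\bs x\in\Xi$, let $[\bs x]\in\Xi_N$ be obtained by rounding $x_1$
and $x_2$ down to multiples of $1/N$.

\begin{lemma}
\label{path}
If $\bs x$, $\bs y$ lie in the same connected component of $\{U<h\}$,
then
\begin{equation*}
\big(u([\bs x])-u([\bs y])\big)^2\;\le\;N^Ce^{Nh}\,\mc D_N(u)\;,
\end{equation*}
where $C$ does not depend on $\bs x$, $\bs y$, $h$ or $u$.
\end{lemma}

\begin{proof}
Join $\bs x$ to $\bs y$ by a finite sequence of points of $\{U<h\}$
with steps shorter than $1/N$, and round them down. Consecutive rounded
points are joined in $\Xi_N$ by at most two horizontal or vertical
edges, if decreasing moves are made first. Erasing loops, we obtain a
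path from $[\bs x]$ to $[\bs y]$ with at most $(N+1)^2$ edges. Each
edge has the form $\{\bs z,\bs z^1\}$ or $\{\bs z,\bs z^2\}$, with $\bs
z\in\widehat\Xi_N$ within $3/N$ of $\{U<h\}$. Thus $c_N(\bs z)\ge
N^{-C}e^{-Nh}$ by \eqref{mod} and \eqref{rough}. It remains to apply
the Cauchy-Schwarz inequality along the path, and \eqref{coer}.
\end{proof}

\section{Valleys and Metastable Regimes}
\label{sec4}

\subsection{Critical Points}

Up to a constant, $V(\bs x)=\sum_k\varphi(x_k)$, where
$\varphi(t)=t\log(3t)-3\beta t^2/4$. The function
$\varphi''(t)=1/t-3\beta/2$ is convex and strictly decreasing. Let $\bs
l_k(t)$, $0\le t\le1/2$, be the point with $x_k=1-2t$ whose two other
coordinates equal $t$, and let $v(t)=V(\bs l_k(t))$. Then $v(1/3)=0$
and
\begin{equation}
\label{v}
\begin{gathered}
v'(t)\;=\;2\,[\varphi'(t)-\varphi'(1-2t)]
\;=\;3\,(1-3t)\,[\beta-f_0(t)]\;,\\
v''(t)\;=\;\frac{2}{t(1-2t)}-9\beta\;.
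\end{gathered}
\end{equation}

\begin{lemma}
\label{crit}
The equation $f_0=\beta$ has exactly two roots $p<q$. They satisfy
$p<1/3<q$ if $\beta>2$, and $p<q<1/3$ if $\beta<2$. The local minima of
$V$ on $\Xi$ are $\bs m_k=\bs l_k(p)$, $0\le k\le2$, and, if $\beta<2$,
also $\bs m_3=(1/3,1/3)$. The points $\bs\sigma_k=\bs l_k(q)$ are
saddle points. All these critical points are non-degenerate.
\end{lemma}

\begin{proof}
Since $\beta>\beta_3$ and $\beta\ne2$, the equation has at least two
roots, both different from $1/3$. So $v'$ has at least three zeros,
while $v''$ has at most two. By Rolle's theorem, $v'$ has exactly three
zeros $p$, $q$, $1/3$, strictly separated by the two zeros of $v''$.
Thus the signs of $v''$ at the zeros of $v'$ are $+,-,+$ from left to
right. The zeros of $v''$ are symmetric about $1/4$, so that $1/3$ is
not the first zero of $v'$. As $v''(1/3)=9(2-\beta)$, it is the second
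one if $\beta>2$ and the third one if $\beta<2$.

There is no local minimum on the boundary of $\Xi$, because
$\varphi'(0+)=-\infty$. An interior point is critical if and only if
$\varphi'(x_0)=\varphi'(x_1)=\varphi'(x_2)$. Since $\varphi'$ is
strictly concave, two coordinates must then coincide. The critical
points are therefore the points $\bs l_k(t)$ with $t\in\{p,q,1/3\}$.

By symmetry, the Hessian at $\bs l_k(t)$ is diagonal in the basis
formed by the direction of $\bs l_k$ and the direction in which $x_k$
is constant. Its entries are $v''(t)$ and $2\varphi''(t)$. At $t=1/3$
both have the sign of $2-\beta$. At $t=p,q$, the identity
$\varphi'(t)=\varphi'(1-2t)$ forces $\varphi''$ to vanish strictly
between $t$ and $1-2t$, so that $\varphi''(t)$ has the sign of $1/3-t$.
The signs are thus $(+,+)$ at $p$. At $q$ they are $(+,-)$ if $\beta>2$
and $(-,+)$ if $\beta<2$.
\end{proof}

Take $V_*=v(q)$. Let $\mf I=\{0,1,2\}$ if $\beta>2$ and $\mf
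I=\{0,1,2,3\}$ if $\beta<2$, and define the depths $\theta_i=-U(\bs
m_i)$, $i\in\mf I$. Clearly $\theta_0=\theta_1=\theta_2$. The next
lemma recovers the classical value of the transition point \cite{Wu},
and shows that our $\beta_2$ is the one of \cite{LS1}.

\begin{lemma}
\label{beta2}
We have $\beta_3<\beta_2<2$. For $\beta_3<\beta<2$, the difference
$\theta_3-\theta_0=v(p)$ has the sign of $\beta_2-\beta$.
\end{lemma}

\begin{proof}
As $v'(p)=0<v''(p)$, the root $p$ is smooth in $\beta$, and the
derivative of $v(p)$ in $\beta$ is $H(\bs m_0)=-(1-3p)^2/2<0$. At
$\beta=\beta_2<2$, substitution gives $v'(1/6)=0$ and
$v(1/6)=0=v(1/3)$. If $\beta_2\le\beta_3$, then $v$ would be strictly
decreasing on $(0,1/3)$ by \eqref{v}, which is a contradiction. Hence
$\beta_2>\beta_3$ and $1/6\in\{p,q\}$. Since $v(q)>v(1/3)$, we conclude
that $p=1/6$ and $v(p)=0$ at $\beta=\beta_2$.
\end{proof}

\subsection{Cells and Metastable Sets}

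We separate the minima by the segments which appear in the proof of
\cite[Proposition 4.4]{LS1}. Each segment $\Gamma_k$ below contains
$\bs\sigma_k$ and satisfies
\begin{equation}
\label{wall}
U(\bs x)\;\ge\;\delta\,|\bs x-\bs\sigma_k|^2\;,\qquad
\bs x\in\Gamma_k\;.
\end{equation}

If $\beta>2$, let $\Gamma_k=\bs l_k([1/3,1/2])$ and $\Xi^{(k)}=\{\bs
x\in\Xi:x_k>\max_{j\ne k}x_j\}$. Then \eqref{wall} holds because $q$ is
the unique minimizer of $v$ on $[1/3,1/2]$ and $v''(q)>0$.

If $\beta<2$, let $\Gamma_k=\{\bs x\in\Xi:x_k=1-2q\}$ and
\begin{equation*}
\Xi^{(k)}=\{\bs x\in\Xi:x_k>1-2q>\max_{j\ne k}x_j\}\;,\quad
\Xi^{(3)}=\{\bs x\in\Xi:\max_jx_j<1-2q\}\;.
\end{equation*}
Along $\Gamma_k$, the function $U$ equals
$\varphi(q+y)+\varphi(q-y)-2\varphi(q)$, $|y|\le q$. This function is
even, and its second derivative is at least $2\varphi''(q)>0$ by the
convexity of $\varphi''$. This proves \eqref{wall}.

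Let $\Gamma=\Gamma_0\cup\Gamma_1\cup\Gamma_2$. In both cases the
\emph{cells} $\Xi^{(i)}$, $i\in\mf I$, are distinct connected
components of $\Xi\setminus\Gamma$, and $\bs m_i\in\Xi^{(i)}$. Near a
saddle point, $\Gamma$ is a straight line with a cell $\Xi^{(i)}$ on
one side and a cell $\Xi^{(j)}$ on the other. We then write $i\sim j$.
This graph has one edge for each saddle point. It is a triangle if
$\beta>2$, and a star with center $3$ if $\beta<2$.

Let $W_i=\{U<0\}\cap\Xi^{(i)}$. Set $h_i(\bs x)=0$ if $\bs x\in W_j$
for some $j\ne i$, and $h_i(\bs x)=U(\bs x)$ otherwise.

\begin{lemma}
\label{valley}
The depths $\theta_i$ are positive. For $h\le0$, the connected
components of $\{U<h\}$ are the non-empty sets among $\{U<h\}\cap W_i$,
$i\in\mf I$. For every $\bs x\in\Xi$ and $h>h_i(\bs x)$, the points
$\bs x$ and $\bs m_i$ lie in the same component of $\{U<h\}$.
\end{lemma}

\begin{proof}
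Each component of $\{U<h\}$ contains a local minimum, namely a
minimizer of $U$ on its closure. If $h\le0$, the component avoids
$\Gamma$ by \eqref{wall}, and so lies in the cell of that minimum. Each
cell contains only one minimum. This proves the second assertion, and
the third one for $h\le0$.

At a saddle point, a direction in which the Hessian is negative is
transversal to $\Gamma$, by \eqref{wall}. Hence, if $i\sim j$, the
saddle point between the two cells belongs to
$\overline{W_i}\cap\overline{W_j}$. In particular $W_i\ne\varnothing$,
so that $\theta_i>0$. Since the graph is connected, for $h>0$ all
minima lie in one component of $\{U<h\}$, which is therefore the only
one.
\end{proof}

For $u:\Xi_N\to\bb R$, write $u_i=u([\bs m_i])$. Lemmata \ref{path} and
\ref{valley}, with $h=h_i(\bs x)+1/N$, give
\begin{equation}
\label{flat}
\big(u(\bs x)-u_i\big)^2\;\le\;N^C\,e^{Nh_i(\bs x)}\,\mc D_N(u)\;,
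\qquad \bs x\in\Xi_N\,,\;i\in\mf I\;.
\end{equation}
Fix $0<\epsilon<\min_i\theta_i$. The metastable sets are
\begin{equation*}
\mc E_N(i)\;=\;\{\bs x\in\Xi_N\cap W_i:U(\bs x)<-\epsilon\}\;,\qquad
i\in\mf I\;.
\end{equation*}

\subsection{The Metastability Theorem}

Let $d_k=\varphi''(x_k)$. The Hessian of $V$ has diagonal entries
$d_0+d_1$, $d_0+d_2$ and off-diagonal entry $d_0$. Hence $\bb A\Hess V$
has trace $d_0+d_1+d_2$ and determinant $\det\Hess
V=d_0d_1+d_1d_2+d_2d_0$. At $\bs\sigma_k$ this matrix has therefore
exactly one negative eigenvalue $-\kappa$, which does not depend on
$k$. Let
\begin{equation}
\label{const}
\nu_i\;=\;\frac{P(\bs m_i)^{-1/2}}{\sqrt{\det\Hess V(\bs m_i)}}\;,
\qquad
\omega\;=\;\frac{\kappa\,P(\bs\sigma_k)^{-1/6}}
{\sqrt{-\det\Hess V(\bs\sigma_k)}}\;.
\end{equation}
In the notation of \cite{LS1}, $V=\beta F_\beta$, $P^{-1/2}=e^{-\beta
G_\beta}$, $P^{1/3}=w$ and $\kappa=\beta\mu_\beta$. Thus $\theta_i$,
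$\nu_i$, $\omega$ are the constants $\theta_\beta(i)$, $\nu(\bs
m_i^\beta)$, $\omega_\beta$ of that article. The metastable sets are
also the same, our $\epsilon$ being $\beta$ times theirs.

Let $\theta$ be one of the depths, chosen so that $S=\{i\in\mf
I:\theta_i\ge\theta\}$ has more than one point. Either $S=\mf I$, or
$\beta_2<\beta<2$ and $S=\{0,1,2\}$. For $i\ne j$ in $S$, let
\begin{equation*}
r(i,j)\;=\;
\begin{cases}
\one\{i\sim j\}\,\omega/\nu_i&\text{if }S=\mf I\;,\\
\omega/(3\nu_i)&\text{if }S\ne\mf I\;,
\end{cases}
\qquad r(i)\;=\;\sum_{j\in S\setminus\{i\}}r(i,j)\;>\;0\;.
\end{equation*}
Let $\Delta_N=\Xi_N\setminus\bigcup_{j\in S}\mc E_N(j)$. Define
$\Psi_N=j$ on $\mc E_N(j)$, $j\in S$, and $\Psi_N=N$ on $\Delta_N$. The
time scales are $T=2\pi Ne^{N\theta}$ and $T_i=2\pi Ne^{N\theta_i}$.

We recall what convergence in the soft topology means. Shift the labels
so that all states are positive integers. For $m\ge1$, let $\mf R_m$
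replace a path by the one which records the last state visited in
$\{1,\dots,m\}$, and which equals $1$ before the first such visit. By
the first main theorem of \cite{Lan}, laws of paths on $[0,t]$ converge
in the soft topology if and only if, for every $m$, their images under
$\mf R_m$ converge in the Skorohod topology to the image of the limit.

\begin{theorem}
\label{main}
Fix $i\in S$ and points $\bs x_N\in\mc E_N(i)$. Let $\tau$ be the
hitting time of $\bigcup_{j\in S\setminus\{i\}}\mc E_N(j)$. Under $\bb
P^N_{\bs x_N}$, the following holds as $N\to\infty$.
\begin{enumerate}
\item The pair $(\tau/T_i,\Psi_N(\bs r_N(\tau)))$ converges in law to a
pair of independent variables. The first is exponential of rate $r(i)$,
and the second equals $j$ with probability $r(i,j)/r(i)$. Moreover,
$\bb E^N_{\bs x_N}[\tau]=[1+o(1)]\,T_i/r(i)$.
\item The process $\Psi_N(\bs r_N(Tt))$ converges in the soft topology
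to the Markov chain on $S$ which starts from $i$ and jumps from $j$ to
$k$ at rate $\one\{\theta_j=\theta\}\,r(j,k)$.
\item For every $t>0$, $\bb E^N_{\bs x_N}\big[\int_0^t\one\{\bs
r_N(Ts)\in\Delta_N\}\,ds\big]\to0$.
\end{enumerate}
\end{theorem}

By Lemma \ref{beta2}, assertion (2) consists of the following cases.

\smallskip\noindent\textbf{Regime I: $\beta>\beta_1$.}
Here $\theta=\theta_0$, and all jumps in $\{0,1,2\}$ have rate
$\omega/\nu_0$. This is \cite[Theorem 4.6]{LS1}.

\smallskip\noindent\textbf{Regime II: $\beta_2<\beta<\beta_1$.}
For $\theta=\theta_3$, the chain jumps from $3$ to each of the
absorbing states $0$, $1$, $2$ at rate $\omega/\nu_3$. For
$\theta=\theta_0$, all jumps in $\{0,1,2\}$ have rate
$\omega/(3\nu_0)$. This is \cite[Theorem 4.7]{LS1}.

\smallskip\noindent\textbf{Regime III: $\beta_3<\beta<\beta_2$.}
Here $\theta=\theta_0$, and the chain jumps from $0$, $1$, $2$ to the
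absorbing state $3$ at rate $\omega/\nu_0$. This is \cite[Theorem
4.8]{LS1}.

\smallskip\noindent\textbf{The critical case $\beta=\beta_2$.}
All depths are equal. For $0\le k\le2$, the chain jumps from $k$ to $3$
at rate $\omega/\nu_0$, and back at rate $\omega/\nu_3$. This is
\cite[Theorem 4.9]{LS1}.

\section{Proof of the Metastability Theorem}
\label{sec5}

\subsection{Ohm's Law}

We first choose coordinates at the saddle points. For $\bs
b=(b_1,b_2)$, let $\bs b^\perp=(b_2,-b_1)$. Transposition is denoted by
$\dagger$.

\begin{lemma}
\label{alg}
Let $\bb M=\Hess V(\bs\sigma_k)$ and $d=\sqrt{-\det\bb M}$. There are
vectors $\bs a$, $\bs b$ such that
\begin{equation*}
\bb M\;=\;\bs b\bs b^\dagger-\bs a\bs a^\dagger\;,\qquad
\bs a\cdot\bs b^\perp\;=\;d\;,\qquad
\bb A\bs a\;=\;(\kappa/d)\,\bs b^\perp\;.
\end{equation*}
\end{lemma}

\begin{proof}
Take $\bs w\ne0$ with $\bb A\bb M\bs w=-\kappa\bs w$, and let $\bs
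a=-\bb M\bs w$. Then $\bb A\bs a=\kappa\bs w$, so that $\bs a\cdot\bs
w=\kappa^{-1}\bb A\bs a\cdot\bs a>0$. Scale $\bs w$ so that $\bs
a\cdot\bs w=1$. The symmetric matrix $\bb M+\bs a\bs a^\dagger$
annihilates $\bs w$ and, like $\bb M$, has a positive eigenvalue. It
thus equals $\bs b\bs b^\dagger$, where $\bs b^\perp=d'\bs w$ for some
$d'>0$. Finally, $d'=\bs a\cdot\bs b^\perp$ and $\det\bb M=-(\bs
a\cdot\bs b^\perp)^2$, whence $d'=d$.
\end{proof}

\begin{proposition}
\label{ohm}
For each $i\in\mf I$ there is a function $\phi_i:\Xi_N\to[0,1]$, equal
to $1$ on $\mc E_N(i)$ and to $0$ on $\mc E_N(j)$, $j\ne i$, such that
for all $u:\Xi_N\to\bb R$,
\begin{equation*}
\Big|\,\mc D_N(\phi_i,u)-\omega\sum_{j\sim i}(u_i-u_j)\,\Big|
\;\le\;o(1)\,\mc D_N(u)^{1/2}\;,
\end{equation*}
where $o(1)$ does not depend on $u$.
\end{proposition}

\begin{proof}
Let $\ell_N=N^{-2/5}$. Call a quantity \emph{negligible} if it is
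bounded by $N^Ce^{-\delta N^{1/5}}$. A sum of $O(N^2)$ uniformly
negligible terms is $o(1)$.

\smallskip\noindent\textbf{A. Coordinates.}
Fix $j\sim i$. Let $\bs\sigma$ be the saddle point between the two
cells, $D_j$ the disc of radius $\ell_N$ centered at $\bs\sigma$, and,
with $\bs a$, $\bs b$ given by Lemma \ref{alg},
\begin{equation*}
s\;=\;\sqrt N\,\bs a\cdot(\bs x-\bs\sigma)\;,\qquad
t\;=\;\sqrt N\,\bs b\cdot(\bs x-\bs\sigma)\;.
\end{equation*}
Then $s^2+t^2$ is comparable to $N|\bs x-\bs\sigma|^2$. Within distance
$3\ell_N$ of $\bs\sigma$, the functions $s^2$ and $t^2$ change by
$o(1)$ across a lattice edge. Since $N\ell_N^3\to0$, Taylor's formula,
\eqref{cube} and \eqref{sharp} give, uniformly in this region,
\begin{equation}
\label{loc}
NU\;=\;\frac{t^2-s^2}2+o(1)\;,\qquad
c_N\;=\;[1+o(1)]\,P(\bs\sigma)^{-1/6}\,e^{(s^2-t^2)/2}\;.
\end{equation}
By \eqref{wall}, the Hessian is positive along $\Gamma$. So $\Gamma$
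coincides near $\bs\sigma$ with a line $\{s=\alpha t\}$, where
$|\alpha|<1$. Let $\chi$ be the indicator of $\Xi^{(i)}$. Replacing
$(\bs a,\bs b)$ by $(-\bs a,-\bs b)$ if necessary, we may assume that
$\chi=\one\{s>\alpha t\}$ near $\bs\sigma$.

\smallskip\noindent\textbf{B. Smoothing the cut.}
Define $\phi_i=\Phi(s)$ on each disc $D_j$, $j\sim i$, and
$\phi_i=\chi$ elsewhere. The discs do not meet the metastable sets, so
$\phi_i$ takes the required values on them. We claim that on $D_j$
\begin{equation}
\label{cut}
e^{(s^2-t^2)/2}\,(\phi_i-\chi)^2\;\le\;e^{-\delta(s^2+t^2)}\;.
\end{equation}
Where $\chi=\one\{s>0\}$, this follows from the Gaussian tail bound
\begin{equation}
\label{tail}
\big|\,\Phi(y)-\one\{y>0\}\,\big|\;\le\;e^{-y^2/2}\;,\qquad
y\in\bb R\;.
\end{equation}
At the other points $|s|\le|\alpha t|$, so that
$t^2-s^2\ge2\delta(s^2+t^2)$.

\smallskip\noindent\textbf{C. Smoothing a path.}
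We regard a vector field $J$ on $(\bb Z/N)^2$ as a flow, which sends
the amount $J_k(\bs z)$ from $\bs z$ to $\bs z^k$, $k=1,2$. For a
function $\psi$ on this lattice, let
\begin{equation*}
\nabla^\perp\psi(\bs z)\;=\;\big(\,\psi(\bs z)-\psi(\bs z-\bs e_2/N)\,,
\;\psi(\bs z-\bs e_1/N)-\psi(\bs z)\,\big)\;.
\end{equation*}
If $\psi$ is the indicator of a point $\bs z$, this is the
counter-clockwise unit flow around the square $\bs z+[0,1/N]^2$. Two
facts follow by linearity. First, $\sum\nabla^\perp\psi\cdot\nabla u=0$
whenever $\psi$ has finite support. Second, $\nabla^\perp\one\{t>0\}$
is the unit flow along the boundary of the union of the squares with
$t(\bs z)>0$. This boundary is an infinite staircase path within
distance $O(1/N)$ of the line $\{t=0\}$. It is traversed in the
direction $\bs b^\perp$, along which $s$ increases because $\bs
a\cdot\bs b^\perp>0$.

Choose vertices $\bs y^-$, $\bs y^+$ of the staircase at distance
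$2\ell_N+O(1/N)$ from $\bs\sigma$, with $s(\bs y^-)<0<s(\bs y^+)$. Let
$I_j$ be the unit flow along the staircase from $\bs y^-$ to $\bs y^+$,
and set
\begin{equation*}
J^{j}\;=\;I_j+\nabla^\perp\psi\;,\qquad
\psi\;=\;\big(\Phi(t)-\one\{t>0\}\big)\,\one_{D_j}\;.
\end{equation*}
By the first fact, $\sum J^j\cdot\nabla u=u(\bs y^+)-u(\bs y^-)$. At
$\bs y^\pm$ we have $t=o(1)$ and $\pm s\ge\delta N^{1/10}$. Hence
$NU(\bs y^\pm)\le-\delta N^{1/5}$, $\bs y^+\in W_i$ and $\bs y^-\in
W_j$. By \eqref{flat},
\begin{equation}
\label{tele}
\Big|\sum_{\bs z}J^j(\bs z)\cdot\nabla u(\bs z)-(u_i-u_j)\Big|
\;\le\;o(1)\,\mc D_N(u)^{1/2}\;.
\end{equation}
Moreover, $|J^j|\le Ce^{-t^2/2}$, by \eqref{tail} and because $t=o(1)$
on the staircase. As $J^j$ is supported within $3\ell_N$ of
$\bs\sigma$, \eqref{loc} gives
\begin{equation}
\label{flow}
|J^j|^2/c_N\;\le\;C\,e^{-(s^2+t^2)/2}\;.
\end{equation}

\smallskip\noindent\textbf{D. Comparison of the two currents.}
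Let $J=\sum_{j\sim i}J^j$. By \eqref{form}, \eqref{coer}, \eqref{tele}
and the Cauchy-Schwarz inequality, it is enough to prove that
\begin{equation}
\label{err}
\sum_{\bs z\in\widehat\Xi_N}\frac1{c_N(\bs z)}\,
\big|\,c_N(\bs z)\,\bb A\nabla\phi_i(\bs z)-\omega J(\bs z)\,\big|^2
\;\longrightarrow\;0\;.
\end{equation}

Suppose first that $\bs z$ and its four neighbors lie in a disc $D_j$.
Then $J=\nabla^\perp\Phi(t)$ at $\bs z$, and the mean value theorem
gives
\begin{equation*}
\nabla\phi_i\;=\;N^{-1/2}\,\Phi'(s)\,[\bs a+o(1)]\;,\qquad
J\;=\;N^{-1/2}\,\Phi'(t)\,[\bs b^\perp+o(1)]\;.
\end{equation*}
Now $e^{(s^2-t^2)/2}\,\Phi'(s)=\Phi'(t)$, and $P(\bs\sigma)^{-1/6}\bb
A\bs a=\omega\,\bs b^\perp$ by Lemma \ref{alg} and \eqref{const}. In
view of \eqref{loc}, the leading terms cancel:
\begin{equation*}
c_N\,\bb A\nabla\phi_i-\omega J\;=\;o(1)\,N^{-1/2}\,e^{-t^2/2}\;.
\end{equation*}
The term of \eqref{err} at $\bs z$ is thus
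$o(1)\,N^{-1}e^{-(s^2+t^2)/2}$, uniformly in $\bs z$. The sum of these
terms is $o(1)$ times a bounded Riemann sum.

Every other point $\bs z$ is at distance at least $\ell_N/2$ from the
centers of the discs. At such a point, $|J|^2/c_N$ is negligible by
\eqref{flow}, and $c_N|\nabla(\phi_i-\chi)|^2$ is negligible by
\eqref{loc} and \eqref{cut}. Finally, if $\nabla\chi(\bs z)\ne0$, then
$\bs z$ is within $1/N$ of a point $\bs
y\in\Gamma\cap\overline{\Xi^{(i)}}$. The only saddle points in
$\overline{\Xi^{(i)}}$ are the centers of the discs, so that $\bs y$ is
at distance at least $\ell_N/3$ from all saddle points. By
\eqref{wall}, $NU(\bs y)\ge\delta N^{1/5}$, and $c_N|\nabla\chi|^2$ is
negligible by \eqref{mod} and \eqref{rough}. This proves \eqref{err}.
\end{proof}

\subsection{Exit from a Well}

Fix $i\in S$, and let $B=\bigcup_{j\in S\setminus\{i\}}\mc E_N(j)$, so
that $B^c=\mc E_N(i)\cup\Delta_N$. Let $\theta'$ be the largest of
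$\epsilon$ and the depths $\theta_k$, $k\in\mf I\setminus S$. Then
$\theta'<\theta\le\theta_i$. By Lemmata \ref{crit} and \ref{valley},
the sets $W_k$ cover $\{U<0\}$ and $\bs m_k$ is the unique minimizer of
$U$ on $\overline{W_k}$. Therefore
\begin{equation}
\label{delta}
U\;\ge\;-\theta'\quad\text{and}\quad h_k-U\;\le\;\theta'\qquad
\text{on }\Delta_N\,,\text{ for all }k\in\mf I\;.
\end{equation}

Let $\rho$ be the measure $\mu_N/T_i$ restricted to $B^c$, and write
$\rho[f]$ for the integral of $f$. By \eqref{sharp}, \eqref{rough} and
Laplace's method on $\mc E_N(i)$, and by \eqref{rough} and
\eqref{delta} on $\Delta_N$,
\begin{equation}
\label{mass}
\rho(\mc E_N(i))\;\longrightarrow\;\nu_i\;,\qquad
\rho(\Delta_N)\;\longrightarrow\;0\;.
\end{equation}
On $\mc E_N(i)$ we have $h_i=U<-\epsilon$. So \eqref{rough},
\eqref{flat} and \eqref{delta} give $\rho[(u-u_i)^2]\le
N^Ce^{N(\theta'-\theta_i)}\mc D_N(u)$, and $(u-u_i)^2\le
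N^Ce^{-N\epsilon}\mc D_N(u)$ on $\mc E_N(i)$. Hence, uniformly in $u$,
\begin{equation}
\label{poin}
\rho\big[\,|u-u_i|\,\big]\;+\;\max_{\mc E_N(i)}|u-u_i|
\;\le\;o(1)\,\mc D_N(u)^{1/2}\;.
\end{equation}

\begin{proposition}
\label{bvp}
Fix $\lambda\ge0$ and real numbers $\gamma$ and $g_j$, $j\in
S\setminus\{i\}$. Let $u$ solve
\begin{equation}
\label{eq}
\lambda u-T_i\,\mc L_Nu\;=\;\gamma\;\text{ on }B^c\;,\qquad
u\;=\;g_j\;\text{ on }\mc E_N(j)\,,\;j\in S\setminus\{i\}\;.
\end{equation}
Then, uniformly on $\mc E_N(i)$,
\begin{equation*}
u\;\longrightarrow\;u^*\;:=\;\frac{1}{\lambda+r(i)}\,
\Big(\gamma+\sum_{j\in S\setminus\{i\}}r(i,j)\,g_j\Big)\;.
\end{equation*}
\end{proposition}

\begin{proof}
Let $M=1+\max_{k\in\mf I}|u_k|+\mc D_N(u)^{1/2}$. By \eqref{eq}, every
function $f$ which vanishes on $B$ satisfies
\begin{equation}
\label{weak}
\mc D_N(f,u)\;=\;\rho\big[\,f\,(\gamma-\lambda u)\,\big]\;.
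\end{equation}
Take $f=\phi_i$. By Proposition \ref{ohm}, \eqref{mass} and
\eqref{poin},
\begin{equation}
\label{kirch}
\omega\sum_{j\sim i}(u_i-u_j)\;=\;\nu_i\,(\gamma-\lambda u_i)+o(M)\;.
\end{equation}
If $S\ne\mf I$, we may also take $f=\phi_3$. As $\rho[\phi_3]\to0$, the
same estimates give $u_3=\frac13(u_0+u_1+u_2)+o(M)$. In both cases
\eqref{kirch} becomes
\begin{equation*}
\sum_{j\in S\setminus\{i\}}r(i,j)\,(u_i-g_j)
\;=\;\gamma-\lambda u_i+o(M)\;.
\end{equation*}
Hence $u_i=u^*+o(M)$, and $\max_k|u_k|\le C+o(M)$.

Let $\phi=\sum_{j\in S\setminus\{i\}}g_j\phi_j$, and take $f=u-\phi$ in
\eqref{weak}. Discarding the term $-\lambda\rho[u^2]\le0$, we obtain
from Proposition \ref{ohm}, \eqref{mass} and \eqref{poin} that
\begin{equation*}
\mc D_N(u)\;\le\;\mc D_N(\phi,u)+C\,\rho\big[\,1+|u|\,\big]
\;\le\;CM\;.
\end{equation*}
Thus $M\le C+o(M)+C\sqrt M$, and $M$ is bounded. Therefore $u_i\to
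u^*$, and \eqref{poin} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

(1) The solution of \eqref{eq} with $\gamma=0$ and $g_k=\one\{k=j\}$ is
\begin{equation*}
u(\bs x)\;=\;\bb E^N_{\bs x}\big[\,e^{-\lambda\tau/T_i}\,
\one\{\bs r_N(\tau)\in\mc E_N(j)\}\,\big]\;.
\end{equation*}
By Proposition \ref{bvp}, it converges to $r(i,j)/(\lambda+r(i))$
uniformly on $\mc E_N(i)$. This is the Laplace transform of the
announced law. The solution with $\lambda=0$, $\gamma=1$, $g=0$ is $\bb
E^N_{\bs x}[\tau]/T_i$, which therefore converges to $1/r(i)$.

\smallskip
(2) Let $\tau_0=0$ and $Y_n=\Psi_N(\bs r_N(\tau_n))$, where
$\tau_{n+1}$ is the first time after $\tau_n$ at which the walk enters
a set $\mc E_N(j)$, $j\in S\setminus\{Y_n\}$. Let
$\xi_n=(\tau_{n+1}-\tau_n)/T$. The convergence in (1) is uniform in the
starting point. By the strong Markov property, $(Y_n,\xi_n)_{n\ge0}$
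therefore converges in law in $(S\times[0,\infty])^{\bb N}$. In the
limit, $(Y_n)$ is a Markov chain with transition probabilities
$r(j,k)/r(j)$, and the variables $\xi_n$ are independent given this
chain. If $\theta_{Y_n}=\theta$, then $\xi_n$ is exponential of rate
$r(Y_n)$. Otherwise $\xi_n=\infty$, since $T_j/T\to\infty$ when
$\theta_j>\theta$. This is the usual construction of the limiting chain
from its successive states and holding times.

Let $Z_N$ be the path which stays at $Y_n$ for a time $\xi_n$,
$n=0,1,\dots$, and let $Z$ be the limiting chain. For $N>m$, the paths
$Z_N$ and $\Psi_N(\bs r_N(T\,\cdot))$ have the same image under $\mf
R_m$. By Skorohod's representation theorem, we may assume that the
states and the holding times converge almost surely. Almost surely, $Z$
has finitely many jumps in $[0,t]$, at distinct times in $(0,t)$. Hence
on $[0,t]$, for large $N$, $Z_N$ is the composition of $Z$ with a
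piecewise linear time change whose slopes tend to $1$. The same
relation holds between $\mf R_mZ_N$ and $\mf R_mZ$. Thus $\mf
R_mZ_N\to\mf R_mZ$ in the Skorohod topology for every $m$, which proves
(2).

\smallskip
(3) Fix $\bs y\in\Delta_N$, and let $u(\bs x)$ be the mean time spent
at $\bs y$ before $\tau$, starting from $\bs x$. Then $u\le u(\bs y)$,
$u=0$ on $B$, and $-\mc L_Nu=\one_{\{\bs y\}}$ on $B^c$. In particular,
$\mc D_N(u)=\mu_N(\bs y)\,u(\bs y)$. Apply \eqref{flat} with an index
$j\in S\setminus\{i\}$, for which $u_j=0$. By \eqref{rough} and
\eqref{delta},
\begin{equation*}
u(\bs y)\;\le\;N^C\,e^{Nh_j(\bs y)}\,\mu_N(\bs y)
\;\le\;N^C\,e^{N\theta'}\;.
\end{equation*}
Summing over $\bs y$, we see that the mean time spent in $\Delta_N$
during each interval $[\tau_n,\tau_{n+1})$ is $o(T)$. The expectation
in (3) is thus at most $n\,o(1)+t\,\bb P^N_{\bs x_N}[\tau_n\le tT]$ for
every $n$. By the proof of (2), this bound vanishes as $N\to\infty$ and
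then $n\to\infty$. \qed

\end{document}
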